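\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{On the optimal coding radius \\ of the gradient of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far one has to look in an i.i.d.\ field in order to compute exactly, by a translation-equivariant rule, the gradient of the discrete Gaussian free field (GFF) on $\Z^d$, $d\ge2$. We construct a finitary coding whose radius $R$ satisfies $\P(R>r)\le r^{-1+o(1)}$, and we show that every coding satisfies $\P(R>r)\ge c/r$. The radius can therefore have a finite moment of order $\alpha$ if and only if $\alpha<1$, whatever the dimension. The lower bound holds for all gradient Gibbs measures whose potential has a second derivative that is bounded above.
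\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}

Since the work of van den Berg and Steif \cite{BS}, finitary codings have become a way to measure how local the randomness of a lattice model is (see \cite{CGT,HS,RS,Sp,Ti} and the references therein). Recall that a {\em coding} of a stationary field on $\Z^d$ is a measurable map $\Phi$ that commutes with translations and turns an i.i.d.\ field $X$, called the input, into a sample of this field. Write $B(x,r)$ for the ball of radius $r$ around $x$ in the supremum norm, and $B(r)=B(0,r)$. The {\em coding radius} $R$ is the smallest $r$ such that the input in $B(r)$ determines $\Phi(X)(0)$, in the sense that the conditional law of $\Phi(X)(0)$ is a point mass. The coding is {\em finitary} when $R$ is almost surely finite. One then wants to know how light the tail of $R$ can be.

Away from criticality, the tail can often be made exponential. This is the case for the high-temperature Ising model \cite{BS}, and Ray and Spinka \cite{RS} showed that it is also the case for the gradient of the low-temperature Ising model, although the spins themselves then have no finitary coding. Slowly decaying correlations or rigid constraints lead to heavier tails. For instance, Faipeur \cite{Fa} constructs codings with polynomial tails for the long-range Ising model, and Chazottes, Gallo and Takahashi \cite{CGT} relate the moments of $R$ to Gaussian concentration. Closest to our subject, Holroyd, Schramm and Wilson \cite{HSW} proved that the best tail for a proper $3$-colouring of $\Z^d$, which is the gradient of a height function in disguise, lies between two power laws, and they asked which moments can be finite.

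In the present paper, we answer this question for the basic example of a massless field. Let $d\ge2$ and write $\nabla\phi(x)=(\phi(x+e_l)-\phi(x))_{l\le d}$. The {\em gradient of the GFF} is the centered stationary Gaussian field with values in $\R^d$ whose covariance operator is the orthogonal projection $\Pi=\nabla(\nabla^*\nabla)^{-1}\nabla^*$. Applying $\Pi$ to a white noise gives a coding, but its radius is infinite. A coding with a small radius has to meet three requirements:
\begin{enumerate}
\item The output has to be exact. The large scales contribute a small slope near the origin, and this slope must have no effect at all on the value at the origin.
\item The output has to be certain. The large scales are unbounded, and the input near the origin must rule out that they are atypically steep. Since the covariance decays like $|x|^{-d}$ and is not summable, cancellations between scales matter here.
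\item The output has to be a gradient. When a slope is removed from a region, the corresponding difference in height has to be put somewhere else.
\end{enumerate}
It turns out that the third requirement dictates the answer. The differences in height will be stored along thin walls, and walls with spacing $r$ occupy a fraction $1/r$ of space in every dimension.

\subsection{An overview of results}

Our main result is the following construction.

\begin{prop}\label{upper}
For every $d\ge2$, the gradient of the GFF on $\Z^d$ has a coding such that, for some constant $C=C(d)$ and all $r\ge2$,
$$\P(R>r)\le \frac1r\,\exp\big(C(\log r)^{3/4}\big).$$
\end{prop}

The matching lower bound does not use that the field is Gaussian. Recall that a {\em gradient Gibbs measure} with potential $V$ is the law of the gradient of a random function $\phi$, defined up to an additive constant, with the following property: given $\phi$ outside a box, its values in the box have a density proportional to $\exp(-\sum V(\phi(x+e_l)-\phi(x)))$, where the sum is over the edges that touch the box. The GFF corresponds to $V(t)=t^2/2$.

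\begin{prop}\label{lower}
For every $d\ge2$, there exists $c=c(d)>0$ with the following property. If $V$ is $C^2$ and $\sup V''<\infty$, then every coding of a stationary gradient Gibbs measure with potential $V$ satisfies $\P(R>r)\ge c/r$ for all integers $r\ge1$.
\end{prop}

Together, these two statements show that {\em for $\alpha>0$, the gradient of the GFF has a coding with $\E[R^\alpha]<\infty$ if and only if $\alpha<1$}, and that a single coding works for all such $\alpha$. Note that this threshold cannot be read off the correlations, which decay faster and faster as $d$ grows. We do not determine the optimal subpolynomial correction to $1/r$, and we prove the upper bound only in the Gaussian case.

The paper is organized as follows. We first gather some tools, including a decomposition of the field into scales. We then deal with requirement (2), by sampling the small scales near the origin together with a guaranteed bound on the slope of all the larger ones. Next, we push this slope into walls and deduce Proposition \ref{upper}. The last section contains the proof of Proposition \ref{lower} and can be read on its own.

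\section{Nets, scales and Gaussian vectors}\label{tools}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$. In our construction, the input at each site is a sequence of independent uniform variables, so that each ingredient can be given its own independent input. We discard once and for all a translation-invariant null set of inputs, outside of which all the almost sure statements below hold. We say that a quantity is {\em determined by $B(r)$ on an event $E$} if $E$ depends only on the input in $B(r)$, and if the quantity is the same for any two inputs in $E$ that agree on $B(r)$.

\subsection{Nets and their cells}

As in \cite{HSW}, random nets will replace periodic partitions of $\Z^d$.

\begin{lemma}\label{nets}
For each integer $r\ge1$, there is a random set $N\subset\Z^d$ that is an equivariant function of the input and has the following properties.
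\begin{enumerate}
\item The points of $N$ are at mutual distance larger than $r$, and $N$ meets every ball $B(x,2r)$.
\item For each integer $t\ge1$, whether $0\in N$ is determined by $B(3r(t+1))$ on an event of probability at least $1-(3r)^de^{-ct}$.
\item Assign each site $x$ to the lexicographically smallest point of $N\cap B(x,2r)$, and call the set of sites assigned to $z$ the {\em cell} of $z$. For $s\ge1$, the probability that $B(s)$ meets more than one cell is at most $Cs/r$.
\end{enumerate}
\end{lemma}

We call $N$ a net of scale $r$.

\begin{proof}
We accept points in rounds. In each round, every site is independently a candidate with probability $(3r)^{-d}$. A site is uncovered if no point within distance $2r$ was accepted in an earlier round. A candidate $z$ is accepted if $B(z,r)$ contains an uncovered site and no other candidate. The accepted points are then at mutual distance larger than $r$.

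An uncovered site $y$ becomes covered if $B(y,2r)$ contains exactly one candidate and this candidate is in $B(y,r)$, which has probability at least $c$. Hence $B(r)$ is covered after $t$ rounds with probability at least $1-(3r)^de^{-ct}$, and the origin can no longer be accepted after that. Each round has range $3r$, so (1) and (2) follow. Finally, if $B(s)$ meets two cells and $s\le r$, then $N$ meets $B(2r+s)\setminus B(2r-s)$. This gives (3), because $\P(0\in N)\le r^{-d}$.
\end{proof}

\subsection{A decomposition into scales}

We need a finite range decomposition (see \cite{BGM}) in which the smoothing kernel of each scale divides those of all larger scales. Like Bauerschmidt \cite{Ba}, we use polynomials in the Laplacian. We identify a kernel with the corresponding convolution operator, and we write $\lambda(\omega)=\sum_l|1-e^{\mathrm i\omega_l}|^2\in[0,4d]$ for the symbol of $\nabla^*\nabla$. Set
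$$r_i=2^{i^2},\qquad a_i=\frac{r_i}{4\sqrt d}.$$

\begin{lemma}\label{kernels}
For each $i\ge1$, there are a symmetric real kernel $p_i$ and a row vector $g_i$ of $1+d^2$ real kernels, all supported in $B(dr_i)$, such that
$$\hat p_i(0)=1,\qquad 0\le\hat p_i\le(1+a_i^2\lambda)^{-d},\qquad a_i^2\hat p_i^2+|\hat g_i|^2=\frac{1-\hat p_i^2}{\lambda}.$$
\end{lemma}

\begin{proof}
We drop the index $i$ and write $\lambda=4d\sin^2t$. The function $\rho=(\sin(rt)/(r\sin t))^2$ is a polynomial of degree $r-1$ in $\lambda$. Since $r$ is even,
$$\rho\le\cos^2(rt/2)\le1-\tfrac14\sin^2(rt)=1-a^2\lambda\rho .$$
We take $\hat p=\rho^d$. Then $(1-\hat p^2(1+a^2\lambda))/\lambda$ is a polynomial of degree $2d(r-1)$ that is non-negative on $[0,4d]$. By the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}, it can be written as $P^2+\lambda(4d-\lambda)\tilde P^2$, where $P$ and $\tilde P$ are real polynomials of degree at most $d(r-1)$ and $d(r-1)-1$. It remains to note that $\lambda(4d-\lambda)=\sum_{l,m}|(1-e^{\mathrm i\omega_l})(1+e^{\mathrm i\omega_m})|^2$.
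\end{proof}

Let $p_0$ be the identity, and put $p_{i,j}=p_{i+1}\cdots p_j$, so that $p_{i,i}$ is the identity as well. For $j>i$, the kernel $p_{i,j}$ is supported in $B(2dr_j)$, and its symbol lies between $0$ and $\hat p_j$. The Plancherel formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{kb}
\|p_{i,j}\|_2\le Cr_j^{-d/2},\qquad \|\nabla p_{i,j}\|_2\le Cr_j^{-1-d/2},\qquad \|p_{i,j}\|_1\le C .
\end{equation}

The {\em noises} $W_j=(\xi_j,\eta_j)$, $j\ge1$, are independent fields of i.i.d.\ standard Gaussian vectors in $\R\times\R^{1+d^2}$. We define
$$Y_j=a_jp_j\xi_j+g_j\eta_j\qquad\text{and}\qquad Z_k=\sum_{j>k}\nabla p_{k-1,j-1}Y_j\quad(k\ge0).$$
The $j$-th term of this series has covariance $(p_{k-1,j-1}^2-p_{k-1,j}^2)\Pi$. Its variance at a site is therefore at most $Cr_{j-1}^{-d}$, and the series converges absolutely almost surely. By telescoping, $Z_k$ has covariance $p_k^2\Pi$. This has three consequences:
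\begin{itemize}
\item $Z_0$ is the gradient of the GFF.
\item $\E[|Z_k(0)|^2]\le Cr_k^{-d}$.
\item The linear map $(W_j)_{j>k}\mapsto Z_k$ is a contraction for the $\ell^2$ norms.
\end{itemize}

\subsection{Two facts about Gaussian vectors}

The first fact will allow us to record that a seminorm is small without losing log-concavity.

\begin{lemma}\label{concave}
Let $s$ be a seminorm on $\R^m$, let $n\ge1$ be an integer, and put $\chi=(1-s^{2n})_+$. Then $\chi$ is log-concave, and so is $(1-\theta\chi)e^{-15n^2s^2}$ for every $\theta\in[0,1-e^{-2n}]$.
\end{lemma}

\begin{proof}
The function $\chi$ is concave on its convex support. Next, $1-\theta\chi=\min\{1,(1-\theta)(1+y)\}$, where $y=bs^{2n}$ and $b=\theta/(1-\theta)\le e^{2n}$. As a function of the real variable $s>0$, $\log(1+y)$ has second derivative at most
$$\frac{4n^2}{s^2}\,\frac y{1+y}\le\frac{4n^2}{s^2}\,y^{1/n}\le30n^2 .$$
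So $15n^2s^2-\log(1+y)$ is convex in $s$. Its derivative vanishes at $0$, so it is also non-decreasing, and it defines a convex function on $\R^m$. We conclude because a minimum of log-concave functions is log-concave.
\end{proof}

The second fact says that a Gaussian vector can usually absorb a small shift exactly. It is a variant of Wilson's layered multishift coupling \cite{Wi}.

\begin{lemma}\label{shift}
There is a measurable map $(\xi,u,U)\mapsto\xi'$ from $\R^m\times\R^m\times[0,1]$ to $\R^m$ such that:
\begin{enumerate}
\item For each fixed $u$, if $\xi$ is standard Gaussian and $U$ is uniform and independent of $\xi$, then $\xi'$ is standard Gaussian.
\item One always has $\|\xi'-\xi\|_2\le1$.
\item If $U>\|u\|_2+\|u\|_2^2+|\langle\xi,u\rangle|$, then $\xi'=\xi-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta=\|u\|_2>0$, and we only modify the coordinate $t=\langle\xi,u\rangle/\delta$. Let $\gamma$ be the standard Gaussian density. Given $t$, choose independently $y$ uniformly in $[0,\gamma(t)]$ and $o$ uniformly in $[0,1]$. Let $\mathcal I$ be the intersection of the interval $\{\gamma\ge y\}$ with the unit interval of the grid $o+\Z$ that contains $t$. Identify the endpoints of $\mathcal I$, and let $t'\in\mathcal I$ be the image of $t$ under the rotation by $-\delta$. Clearly $|t'-t|\le1$.

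If $t$ is standard Gaussian, then it is uniform on $\mathcal I$ given $(y,o,\mathcal I)$, so that $t'$ is standard Gaussian too. For fixed $t$, the probability that $t'\ne t-\delta$ is at most
$$\delta+\big(1-\gamma(t-\delta)/\gamma(t)\big)_+\le\delta+|t|\delta+\delta^2/2 .$$
We sample $t'$ from its conditional law given $t$ using $U$, and we reserve the largest values of $U$ for the atom at $t-\delta$.
\end{proof}

\section{Sampling the noises with a bound on the large scales}\label{certify}

If the noises were simply read off the input, no finite window would give any bound on the large scales. In this section, we sample them differently. The point of the following statement is that the bound in (2) involves all the levels $j>k$, and holds whatever the input outside of $B(r_{J+3})$ is.

\begin{prop}\label{noise}
The noises $(W_j)_{j\ge1}$ can be realized as an equivariant function of the input in such a way that, for all large $J$, there is an event $\cA_J$ of probability at least $1-1/r_J$ with the following properties.
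\begin{enumerate}
\item The restrictions of $W_1,\ldots,W_{J-1}$ to $B(r_{J+1})$ are determined by $B(r_{J+3})$ on $\cA_J$.
\item On $\cA_J$, for all $\sqrt J\le k<J$, all $0\le i\le k-2$ and all $x\in B(r_k)$,
$$\Big|\sum_{j>k}\nabla p_{i,j-1}Y_j(x)\Big|\le C\,2^{3dk}\,r_k^{-d/2}.$$
\end{enumerate}
\end{prop}

We will cut the family of all cells of all scales into finite clusters by an independent percolation. The noises are then sampled independently in each cluster, with a law under which the cluster contributes only a bounded slope below the places where it was cut. These laws are chosen so that, after averaging over the percolation, the noises are exactly i.i.d.\ Gaussian. The successive thinning that achieves this is in the spirit of Liggett, Schonmann and Stacey \cite{LSS}. Stochastic domination is also used to build finitary codings in \cite{Sp,Ti}.

\subsection{A percolation on the cells}

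Take independent nets $N_j$ of scale $r_j$ for $j\ge1$, and condition on them. A {\em vertex} of level $j$ is a pair $\sigma=(j,z)$ with $z\in N_j$. We write $j(\sigma)=j$. We denote by $W_\sigma$ the restriction of $W_j$ to the cell of $z$, and by $Y_\sigma$ the corresponding part of $Y_j$.

We say that $\sigma$ {\em sees} the sites of $B(z,4dr_j)$. Thus $\nabla p_{i,j-1}Y_\sigma$ vanishes at the sites that $\sigma$ does not see. At each level, a given site is seen by at least one and at most $C$ vertices. The {\em children} of $\sigma$ are the vertices of level $j-1$ that see some site seen by $\sigma$.

Let $n_j=n_02^j$, where $n_0$ is a large integer. Declare each vertex of level $j$ independently {\em open} with probability $e^{-n_j}$, and {\em closed} otherwise. Join every open vertex to all its children, and call the connected components of this graph {\em clusters}.

Give the weight $e^{-n_j/2}$ to each possible edge between levels $j$ and $j-1$. A vertex is the upper end of at most two edges of a self-avoiding path, so the probability that such a path is present is at most the product of its weights. The total weight around a vertex of level $j$ is at most $C2^{2dj}e^{-n_j/2}$, and we fix $n_0=n_0(d)$ so that this is at most $1/2$ for all $j$. Then
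\begin{equation}\label{paths}
\P(\text{a self-avoiding path with $t$ edges starts from }\sigma)\le2^{-t}.
\end{equation}
In particular, all clusters are almost surely finite.

For $\sigma=(j,z)$, let $\cC_\sigma$ be the component of $\sigma$ in the restriction of the graph to the levels $j,j+1,\ldots$. It depends only on the states of the vertices of level larger than $j$. Note that
\begin{equation}\label{nested}
\text{if $j(\tau)\ge j(\sigma)$, then $\cC_\tau\subset\cC_\sigma$ when $\tau\in\cC_\sigma$, and $\cC_\tau\cap\cC_\sigma=\emptyset$ otherwise.}
\end{equation}
Let $Z^\sigma$ be the field obtained from $Z_{j-1}$ by replacing $W_\tau$ by $0$ for all $\tau\notin\cC_\sigma$. We consider the quadratic form
$$Q_\sigma(W)=\sum_{x\in B(z,6dr_j)}|Z^\sigma(x)|^2 .$$
It satisfies
\begin{equation}\label{frame}
\operatorname{tr}Q_\sigma\le C2^{2dj}\qquad\text{and}\qquad\sum_{\sigma:\,j(\sigma)=j}Q_\sigma(W)\le C\|W\|_2^2 .
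\end{equation}
Indeed, the trace is the mean under the Gaussian measure, which is at most $Cr_j^d\,\E[|Z_{j-1}(0)|^2]$. For the second bound, group the vertices of level $j$ according to their component $\cC$. The balls $B(z,6dr_j)$ have bounded overlap and $W\mapsto Z_{j-1}$ is a contraction, so that each group contributes at most $C\sum_{\tau\in\cC}\|W_\tau\|_2^2$. This is where the cancellations between scales are used.

\subsection{The law of the noises in a cluster}

Let $M_j=M_02^{2dj}$ for a large constant $M_0$. For $\sigma$ of level $j$, put
$$\chi_\sigma=\big(1-(Q_\sigma/M_j^2)^{n_j}\big)_+ .$$
We order the vertices by decreasing level, and lexicographically within a level, and we denote this order by $\prec$. Within each cluster, we define the following objects recursively. Let $\nu_\sigma$ be the law on $(W_\tau)_{\tau\in\cC_\sigma}$ whose density with respect to the standard Gaussian law is proportional to $\prod_{\tau\in\cC_\sigma,\,\tau\prec\sigma}\ell_\tau$. Then set
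$$\theta_\sigma=\frac{1-e^{-n_j}}{\nu_\sigma(\chi_\sigma)},\qquad
\ell_\sigma=\begin{cases}\theta_\sigma\chi_\sigma&\text{if $\sigma$ is closed,}\\ 1-\theta_\sigma\chi_\sigma&\text{if $\sigma$ is open.}\end{cases}$$
The next claim shows that this recursion is well defined and that the functions $\ell_\sigma$ are non-negative.

\begin{claim}\label{theta}
If $M_0=M_0(d)$ is large enough, then for every vertex $\sigma$ of level $j$, one has $\nu_\sigma(\chi_\sigma)\ge1-e^{-2n_j}$ and $\theta_\sigma\le1-e^{-2n_j}$.
\end{claim}

\begin{proof}
By \eqref{frame}, we can choose $M_0$ so that
$$\sum_\tau\frac{15\,n_{j(\tau)}^2}{M_{j(\tau)}^2}\,Q_\tau(W)\le\frac14\|W\|_2^2\qquad\text{and}\qquad\frac{2n_j\operatorname{tr}Q_\sigma}{M_j^2}\le e^{-2}.$$
Suppose that the claim holds for the vertices of $\cC_\sigma$ that precede $\sigma$. By Lemma \ref{concave} and the first inequality, the Lebesgue density of $\nu_\sigma$ is the product of $e^{-\|W\|_2^2/4}$ and of an even log-concave function.

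The Brascamp--Lieb inequality \cite[Theorem 5.1]{BL} states that weighting a Gaussian law by a log-concave function does not increase the centered absolute moments of order at least $1$ of linear forms. Hence $\nu_\sigma(\langle h,W\rangle^{2n})\le(2n\|h\|_2^2)^n$ for all $h$ and all integers $n\ge1$. Diagonalizing $Q_\sigma$ and using Minkowski's inequality, we get $\nu_\sigma(Q_\sigma^n)\le(2n\operatorname{tr}Q_\sigma)^n$. With $n=n_j$, this gives $\nu_\sigma(\chi_\sigma)\ge1-e^{-2n_j}$, and then $\theta_\sigma\le(1+e^{-n_j})^{-1}\le1-e^{-2n_j}$.
\end{proof}

Given the percolation, we now sample the noises independently in the different clusters. In a cluster $\mathcal K$, we use the density proportional to $\prod_{\sigma\in\mathcal K}\ell_\sigma$ with respect to the standard Gaussian law. This is done equivariantly, using a fresh uniform variable attached to the first vertex of $\mathcal K$. By construction, almost surely,
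\begin{equation}\label{closed}
Q_\sigma\le M_{j(\sigma)}^2\quad\text{for every closed vertex }\sigma.
\end{equation}

\begin{claim}\label{gaussian}
The noises obtained in this way are i.i.d.\ standard Gaussian.
\end{claim}

\begin{proof}
Let us first perform the construction on the graph induced by a finite set $\mathcal V$ of vertices. Properties \eqref{nested} and \eqref{frame}, and therefore Claim \ref{theta}, remain valid.

By \eqref{nested}, a factor $\ell_\tau$ with $\tau\prec\sigma$ involves only noises in $\cC_\sigma$ if $\tau\in\cC_\sigma$, and only noises outside of $\cC_\sigma$ otherwise. Multiplying $\prod_{\tau\in\mathcal K,\,\tau\prec\sigma}\ell_\tau$ by $\ell_\sigma$ therefore multiplies its Gaussian integral by $\nu_\sigma(\ell_\sigma)$. By the choice of $\theta_\sigma$, this number is exactly the probability of the state of $\sigma$. The normalizing constants thus cancel the probability of the percolation configuration. In other words, the states and the noises have joint density $\prod_{\sigma\in\mathcal V}\ell_\sigma$ with respect to the product of the counting measure and of the standard Gaussian law.

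Now, $\theta_\sigma\chi_\sigma$ depends only on the noises and on the states of the vertices that precede $\sigma$, and the two possible values of $\ell_\sigma$ add up to $1$. Summing over the states from the last vertex to the first one, we see that the noises have density $1$.

Finally, let $\mathcal V$ increase to the set of all vertices. Clusters are finite, so the clusters of finitely many given vertices are almost surely eventually the same as in the full graph. The claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{noise}}

Let $\cA_J$ be the intersection of the following three events:
\begin{enumerate}[(a)]
\item The event of Lemma \ref{nets}(2), with $t=2^J$, holds for each of the nets $N_1,\ldots,N_J$ at every site of $B(2r_{J+2})$.
\item All vertices in $B(r_{J+2})$ with level in $[\sqrt J,J]$ are closed.
\item No self-avoiding path with $2^J$ edges that uses only the levels $1,\ldots,J$ starts in $B(2r_{J+1})$.
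\end{enumerate}
When $J$ is large, a path with at most $2^J$ edges in these levels that starts in $B(2r_{J+1})$ stays in $B(3r_{J+1})$. So $\cA_J$ depends only on the input in $B(r_{J+3})$. By Lemma \ref{nets}, \eqref{paths} and a union bound,
$$\P(\cA_J^c)\le CJr_{J+2}^{2d}\exp(-c2^{\sqrt J})\le1/r_J$$
for large $J$.

On $\cA_J$, consider a vertex in $B(2r_{J+1})$ of level smaller than $J$. A path from this vertex can reach level $J$ only through an open vertex of level $J$. By (b) and (c), its cluster is therefore contained in $B(3r_{J+1})$ and in the levels below $J$. This cluster, its cells and its noises are then determined by $B(r_{J+3})$, which proves (1).

Let now $i$, $k$ and $x$ be as in (2). Consider the family of the sets $\cC_\sigma$, where $\sigma$ sees $x$ and $j(\sigma)>k$. By \eqref{nested} and because clusters are finite, the maximal members of this family are disjoint, and they contain all the vertices that contribute to the sum in (2).

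If $\cC_\sigma$ is maximal, then $\sigma$ is closed. When $j(\sigma)=k+1$, this follows from (b). When $j(\sigma)>k+1$, the vertex $\sigma$ has a child $\tau$ that sees $x$, and $\cC_\tau$ would strictly contain $\cC_\sigma$ if $\sigma$ were open.

The contribution of such a set $\cC_\sigma$, with $j(\sigma)=j$, is $p_{i,j-2}Z^\sigma(x)$. By \eqref{kb} and \eqref{closed}, its norm is at most $Cr_{j-2}^{-d/2}M_j$. The sum over all vertices converges absolutely by Claim \ref{gaussian}, so that we can regroup its terms. It is therefore bounded by
$$C\sum_{j>k}M_jr_{j-2}^{-d/2}\le C2^{3dk}r_k^{-d/2},$$
which concludes the proof. \qed

\section{Pushing the large scales into walls}\label{walls}

We now prove Proposition \ref{upper}. We start from the noises of Proposition \ref{noise} and modify them without changing their law. There are two ideas:
\begin{itemize}
\item At each level, we shift $\xi_i$ so as to make the contribution of the much larger scales exactly constant on each cell of a net. What remains of these scales is then felt only near the walls between cells.
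\item The shift occasionally fails. We wait for about $\sqrt i$ levels before trying to remove the resulting error, so that it has become very flat by then. This delay makes failures rare enough to cost essentially no more than the walls do.
\end{itemize}

\subsection{The construction}

For $i\ge1$, the {\em islands} of level $i$ are the cells of a net of scale $r_{i+1}$. Each island $S$ receives a uniform variable $U_S$, which is attached to its net point. All these nets and variables are independent of each other and of the input used in Section \ref{certify}. Put
$$k(i)=i+\lfloor\sqrt i\rfloor+3,\qquad\delta_i=2^{(3d+5)i}\,\frac{r_i}{r_{k(i)}},\qquad b_i=\delta_i\,a_i\,(5r_{i+1})^{-d/2}.$$
Since $d\ge2$,
\begin{equation}\label{ratio}
\frac{b_{i+1}}{b_i}\le\frac{\delta_{i+1}}{\delta_i}\le2^{3d+5-2(k(i)-i)}\longrightarrow0 .
\end{equation}

Fix a top level $T$. We define fields $w_i$ (the part that we remove), $v_i$ (the error) and $\xi_i'$ (the new noise). For $i>T$, we set $w_i=v_i=0$ and $\xi_i'=\xi_i$. We write $\tilde Y_j=Y_j+a_jp_jv_j$. Once the levels above $i\ge0$ have been treated, we let
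$$F_i=\sum_{j>k(i)}p_{i,j-1}\tilde Y_j-\sum_{j>i}p_{i,j}w_j .$$
The series of gradients converges, so that $F_i$ is well defined up to an additive constant. For $i=T,\ldots,1$, we then do the following on each island $S$ of level $i$, where $\langle\cdot\rangle_S$ denotes the average over $S$:
\begin{enumerate}
\item We set $w_i=F_i-\langle F_i\rangle_S$ on $S$ if this function is bounded by $b_i$ in absolute value on $S$. Otherwise, we set $w_i=0$ on $S$.
\item We obtain $\xi_i'$ on $S$ by applying Lemma \ref{shift} to $(\xi_i|_S,\ a_i^{-1}w_i|_S,\ U_S)$.
\item We set $v_i=\xi_i'-\xi_i+a_i^{-1}w_i$ on $S$.
\end{enumerate}
As $|S|\le(5r_{i+1})^d$, the following bounds hold for every input:
\begin{equation}\label{apriori}
\|w_i\|_\infty\le b_i,\qquad\|a_i^{-1}w_i\|_{\ell^2(S)}\le\delta_i,\qquad\|v_i\|_{\ell^2(S)}\le1+\delta_i\le C.
\end{equation}

Given the islands, $w_i$ is a function of the noises and uniform variables of the levels above $i$. Conditionally on these, $(\xi_i',\eta_i)$ is i.i.d.\ standard Gaussian by Lemma \ref{shift}. Hence $(\xi_i',\eta_i)_{i\ge1}$ has the same law as $(W_i)_{i\ge1}$. Since $a_jp_j\xi_j'+g_j\eta_j=\tilde Y_j-p_jw_j$ and $k(0)=3$, it follows that the gradient of
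\begin{equation}\label{output}
\phi^T=\sum_{j\ge1}p_{0,j-1}(\tilde Y_j-p_jw_j)=F_0+\sum_{j=1}^{3}p_{0,j-1}\tilde Y_j
\end{equation}
is exactly distributed as the gradient of the GFF. Let us also record that, for $i\ge0$,
\begin{equation}\label{recursion}
F_i=p_{i+1}(F_{i+1}-w_{i+1})+\sum_{k(i)<j\le k(i+1)}p_{i,j-1}\tilde Y_j .
\end{equation}

\subsection{Safe islands}

For an island $S$ of level $i$, let $\xi_S=(\xi_i-\langle\xi_i\rangle_S)\mathbf 1_S$. We say that $S$ is {\em safe} if
$$U_S>\delta_i+\delta_i^2+a_i^{-1}b_i\,\|p_{i+1}\xi_S\|_1 .$$
Given the islands, $p_{i+1}\xi_S$ is supported on at most $Cr_{i+1}^d$ sites, and its variance at each site is at most $\|p_{i+1}\|_2^2$. So the mean of its $\ell^1$ norm is at most $Cr_{i+1}^{d/2}$, and $S$ is unsafe with conditional probability at most $C\delta_i$.

We will use the two windows
$$\Lambda_i=B(4dr_{i+1})\qquad\text{and}\qquad\Lambda_i'=B(8dr_i).$$
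For $i\ge1$, every island of level $i$ that meets $\Lambda_i'$ is contained in $\Lambda_i$. Given $J$, we denote by $I$ the largest integer such that $k(I)<J$.

\begin{claim}\label{flat}
Let $J$ be large, $T\ge J$ and $\sqrt J\le i\le I$. On $\cA_J$, for every island $S\subset\Lambda_i$ of level $i$, the function $F_i-w_i$ is constant on $S$. If moreover $S$ is safe, then $v_i=0$ on $S$.
\end{claim}

\begin{proof}
Write $k=k(i)$. We have $F_i=p_{i+1}f$, where
$$f=\sum_{j>k}p_{i+1,j-1}Y_j+\sum_{j>k}a_jp_{i+1,j}v_j-\sum_{j>i}p_{i+1,j}w_j .$$
Let us bound the oscillation of $f$ on $B(5dr_{i+1})$, which is contained in $B(r_k)$.

By Proposition \ref{noise}, the gradient of the first sum is at most $C2^{3dk}r_k^{-d/2}$ on this ball. A translate of the support of $\nabla p_{i+1,j}$ meets at most $C$ islands of level $j$. So, by \eqref{kb} and \eqref{apriori}, the gradient of the second sum is at most $C\sum_{j>k}r_j^{-d/2}$. The oscillation of these two sums, divided by $b_i$, is therefore at most
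$$\frac C{\delta_i}\,2^{3dk}\,\frac{r_{i+1}}{r_i}\Big(\frac{r_{i+1}}{r_k}\Big)^{d/2}\le C\,2^{3dk-(3d+5)i}\Big(\frac{r_{i+1}}{r_i}\Big)^2\le C\,2^{3d\sqrt i-i}.$$
The third sum is bounded everywhere by $C\sum_{j>i}b_j$, which is $o(b_i)$ by \eqref{ratio}. Altogether, $|f-f(0)|\le\varepsilon_ib_i$ on $B(5dr_{i+1})$, for a deterministic sequence $\varepsilon_i\to0$.

Since $\|p_{i+1}\|_1\le C$, the oscillation of $F_i$ on $\Lambda_i$ is at most $b_i$ when $J$ is large. Hence $w_i=F_i-\langle F_i\rangle_S$ on $S$, which is the first statement. Moreover,
$$\Big|\sum_{x\in S}\xi_i(x)w_i(x)\Big|=\big|\langle p_{i+1}\xi_S,\,f-f(0)\rangle\big|\le b_i\,\|p_{i+1}\xi_S\|_1 .$$
If $S$ is safe, Lemma \ref{shift}(3) and \eqref{apriori} then show that $v_i=0$ on $S$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

For $i\ge1$, let $E_i^{\rm wall}$ be the event that $\Lambda_i'$ meets more than one island of level $i$, and let $E_i^{\rm unsafe}$ be the event that it meets an unsafe one. Events with different indices $i$ are independent, and
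\begin{equation}\label{events}
\P(E_i^{\rm wall})\le Cr_i/r_{i+1},\qquad\P(E_i^{\rm unsafe})\le C\delta_i .
\end{equation}
We say that there is a {\em link} from $i$ to $j$ in each of the following two cases:
\begin{itemize}
\item $j=i+1$, and either $j<\sqrt J$ or $E_j^{\rm wall}$ holds;
\item $k(i)<j\le k(i+1)$, and either $j<\sqrt J$ or $E_j^{\rm unsafe}$ holds.
\end{itemize}
Let $\mathcal B_J$ be the event that there are levels $i_0<i_1<\cdots<i_m\le I$, each linked to the next one, such that $i_0<\sqrt J\le i_1$ and $i_m\ge J-3\sqrt J$.

\begin{claim}\label{chain}
For large $J$, one has $\P(\mathcal B_J)\le2^{CJ^{3/2}}/r_J$.
\end{claim}

\begin{proof}
We first check that for $\sqrt J\le j\le J$, the probability of a link from $i$ to $j$ is at most
\begin{equation}\label{link}
2^{C\sqrt J\,(j-i)}\,r_i/r_j .
\end{equation}
If $j=i+1$, this is clear from \eqref{events}. If $k(i)<j\le k(i+1)$, then $j-i\le k(j)-j+1$, so that
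$$j^2-i^2\le2j(j-i)\le k(j)^2-j^2+2j .$$
This gives $\delta_j\le2^{(3d+7)j}r_i/r_j$. In this case, we also have $j-i\ge\sqrt i+3$, which implies that $j-i\ge\sqrt j$. Hence $j\le\sqrt J(j-i)$, and \eqref{link} follows.

The links of a given sequence end at different levels, so that they are independent. The probability that they are all present is thus at most $2^{CJ^{3/2}}r_{i_0}/r_{i_m}$. Here $r_{i_0}\le2^J$ and $r_{i_m}\ge2^{-6J^{3/2}}r_J$, and there are at most $2^J$ sequences.
\end{proof}

Let $\cA_J'$ be the analogue of the event (a) of the previous section for the nets that define the islands of levels smaller than $J$. Its probability is also at least $1-1/r_J$ for large $J$. The event
$$\mathcal E_J=(\cA_J\cap\cA_J')\setminus\mathcal B_J$$
depends only on the input in $B(r_{J+3})$.

\begin{claim}\label{agree}
Let $J$ be large. Run the construction with two inputs in $\mathcal E_J$ that agree on $B(r_{J+3})$, and with two top levels that are both at least $J$. Then the two outputs have the same gradient at the origin.
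\end{claim}

\begin{proof}
For $j<J$, the two runs use the same noises $W_j$, the same islands and the same uniform variables in $\Lambda_j$. Say that a level $j$ is {\em settled} if the two versions of $F_j$ differ by a constant on $\Lambda_j$. If $1\le j<J$ is settled, then the two versions of $w_j$ agree on $\Lambda_j'$, and so do the two versions of $v_j$.

Consider a level $i$ with $k(i+1)\le I$, and suppose that all the levels to which $i$ is linked are settled. Let us check that $i$ is then settled, by looking at the terms of \eqref{recursion} on $\Lambda_i$.

The first term depends only on $F_{i+1}-w_{i+1}$ in $\Lambda_{i+1}'$. If $i$ is linked to $i+1$, the two versions of this function differ by a constant there. If not, then $i+1\ge\sqrt J$ and $\Lambda_{i+1}'$ lies in a single island, so that both versions are constant there by Claim \ref{flat}.

The term of index $j$ in the sum depends only on $W_j$ and $v_j$ in $\Lambda_j'$. If $i$ is linked to $j$, the two versions of $v_j$ agree there. If not, they both vanish there by Claim \ref{flat}. So $i$ is indeed settled.

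Suppose now that the two gradients at the origin differ. By \eqref{output}, one of the levels $0,1,2,3$ is unsettled. By what we have just seen, we can follow links through unsettled levels until we reach a level $i\le I$ with $k(i+1)>I$. Such a level satisfies $i\ge J-2\sqrt J-8\ge J-3\sqrt J$. Starting this sequence from its last term below $\sqrt J$, we see that $\mathcal B_J$ holds, which is a contradiction.
\end{proof}

We can now conclude. We know that $\P(\mathcal E_J^c)\le2^{CJ^{3/2}}/r_J$, which tends to $0$. Applying Claim \ref{agree} with twice the same input shows that $\nabla\phi^T(0)$ is almost surely constant for all large $T$, and the same holds at every site. The limit $\Phi=\lim_T\nabla\phi^T$ is an equivariant function of the input, and it has the law of the gradient of the GFF. Applying Claim \ref{agree} again shows that $R\le r_{J+3}$ on $\mathcal E_J$. Hence, for large $J$ and $r_{J+3}\le r<r_{J+4}$,
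$$\P(R>r)\le\frac{2^{CJ^{3/2}}}{r_J}\le\frac{2^{CJ^{3/2}+8J+16}}r .$$
Since $J^2\le\log_2r$, this proves Proposition \ref{upper} for large $r$. The remaining values of $r$ are covered by increasing $C$. \qed

\section{Walls cannot be avoided: proof of Proposition \ref{lower}}

Schmidt \cite{Sc} showed that when $d\ge2$, sufficiently regular cocycles on a full $\Z^d$-shift are cohomologous to homomorphisms. We first derive an approximate version of this rigidity for a coding with too light a tail. It implies that tilting the field in a large box has a cost of surface order, and we then check that the true cost is smaller.

\subsection{Recovering the heights locally}

Consider a coding $\Phi$ of a gradient Gibbs measure as in Proposition \ref{lower}. Fix $r\ge1$ and put $\varepsilon=r\,\P(R>r)$. Our goal is to reach a contradiction when $\varepsilon$ is smaller than some constant that depends only on $d$.

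Let $R_x$ be the coding radius at $x$. Let $G(X,x)$ be equal to $\Phi(X)(x)$ if $R_x\le r$, and to $0$ otherwise. Up to null sets, both $G(X,x)$ and the event $\{R_x\le r\}$ are functions of the input in $B(x,r)$, and we use versions with this property. For a lattice path $\pi$, let $G_\pi(X)$ be the sum of $G$ along $\pi$, where a step from $x$ to $x+e_l$ contributes the $l$-th coordinate of $G(X,x)$ and the reverse step contributes its opposite. Since $\Phi(X)$ is a gradient, a closed path $\pi$ satisfies $\P(G_\pi(X)\ne0)\le|\pi|\varepsilon/r$.

Let $X^0$ be an independent copy of $X$, and write $\Delta_\pi(X')=G_\pi(X')-G_\pi(X^0)$. Put $L=3r$. For $y\in L\Z^d$, let $X^y$ be the input that is equal to $X$ on $B(y,r)$ and to $X^0$ elsewhere, and define
$$\beta_l(y)=\Delta_{[y,\,y+Le_l]}(X^y).$$
For $l\ne m$, let $y'=y+Le_l$, and consider the square with corners $y$, $y'$, $y'+Le_m$ and $y+Le_m$. For any input $X'$ that has the law of $X$, the sum of $\Delta(X')$ over the four oriented sides of this square vanishes with probability at least $1-C\varepsilon$. We use this twice:
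\begin{itemize}
\item Take $X'=X^y$. The two sides that do not contain $y$ contribute $0$, and we get $\beta_l(y)=\beta_m(y)$.
\item Take $X'$ equal to $X$ within distance $r$ of $[y,y']$, and to $X^0$ elsewhere. The $r$-neighbourhood of $[y,y']$ meets those of the two adjacent sides exactly in $B(y,r)$ and $B(y',r)$, and it does not meet that of the opposite side. We get $\Delta_{[y,y']}(X)=\beta_m(y)-\beta_m(y')$.
\end{itemize}

Given $M>0$, call a site $y\in L\Z^d$ {\em good} if $|\beta_1(y)|\le M$ and if, for every $l$, the coding radii of both $X$ and $X^0$ are at most $r$ along $[y,y+Le_l]$ and
$$\Delta_{[y,\,y+Le_l]}(X)=\beta_1(y)-\beta_1(y+Le_l).$$
We have shown that $y$ is good with probability at least $1-C\varepsilon-\P(|\beta_1(0)|>M)$. This event depends only on the two inputs in $B(y,3L)$.

Let $\psi$ be the function, defined up to a constant, with gradient $\Phi(X)-\Phi(X^0)$. By definition, $\psi+\beta_1$ is constant on every set of good sites that is connected in $L\Z^d$. On such a set, the values of $\psi$ therefore lie in an interval of length $2M$.

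\subsection{Comparing two costs}

We use two classical results on site percolation. By Liggett, Schonmann and Stacey \cite{LSS}, a percolation with a given finite range of dependence dominates Bernoulli percolation with any given parameter $p<1$, as soon as its density is close enough to $1$. By Deuschel and Pisztora \cite[Theorem 1.1]{DP}, there exists $p=p(d)<1$ such that for large $n$, Bernoulli percolation in $\{1,\ldots,n\}^d$ has a cluster with more than $3n^d/4$ sites with probability at least $1-e^{-cn^{d-1}}$.

Suppose that $\varepsilon$ is smaller than a suitable constant $c(d)$, and choose $M$ large. These results then apply to the good sites. Let $H_n$ be the set of functions whose values at more than $3n^d/4$ sites of $\{L,2L,\ldots,nL\}^d$ lie in a common interval of length $2M$. For large $n$, we obtain
\begin{equation}\label{surface}
\P(\psi\in H_n)\ge1-e^{-cn^{d-1}}.
\end{equation}

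On the other hand, let $h$ be a finitely supported function that is equal to $20Mx_1/(nL)$ on $[0,nL]^d$. Using a linear cutoff, we can choose it so that $\|\nabla h\|_2^2\le C'n^{d-2}$, where $C'$ does not depend on $n$. If both $\psi$ and $\psi-h$ were in $H_n$, then the values of $h$ at more than half of the sites of $\{L,\ldots,nL\}^d$ would lie in an interval of length $4M$. This is false for large $n$, so that \eqref{surface} gives
$$\P(\psi-h\in H_n)\le e^{-cn^{d-1}}.$$

Finally, we use the two-sided shift of Pfister \cite{Pf}. Choose $\kappa>0$ such that $V''\le\kappa$. Then $V(t+s)+V(t-s)\le2V(t)+\kappa s^2$. In a box that contains the support of $h$, the conditional density $\varrho$ of the field therefore satisfies
$$\varrho(\phi)^2\le e^{\kappa\|\nabla h\|_2^2}\,\varrho(\phi+h)\,\varrho(\phi-h).$$
We apply this to the field $\phi$ with gradient $\Phi(X)$, which is independent of $X^0$. Taking square roots, integrating over the event $\{\psi\in H_n\}$ and using the Cauchy--Schwarz inequality, we get
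$$\P(\psi\in H_n)^2\le e^{\kappa\|\nabla h\|_2^2}\,\P(\psi-h\in H_n)\le\exp\big(\kappa C'n^{d-2}-cn^{d-1}\big).$$
The right-hand side tends to $0$ as $n\to\infty$, which contradicts \eqref{surface}. Hence $r\,\P(R>r)\ge c(d)$. \qed

\end{document}
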